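# A short proof of the KdV limit for the periodic FPU chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kwak and Yang proved that the periodic Fermi–Pasta–Ulam chain with $H^s$ data, $0<s\le1$, is approximated for a short time by two counter-propagating KdV waves, with $L^2$ error $O(h^{2s/5})$. We give an elementary proof. An explicit quadratic substitution removes the derivative from the lattice nonlinearity, which makes the chain Lipschitz stable in $L^2$ uniformly in the mesh $h$. The theorem then reduces to a Taylor expansion for smooth KdV solutions. The proof also covers all times, the range $0<s\le5$, and convergence for $L^2$ data.

## 1. Introduction

### 1.1 The result

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $h=\pi/N$ and $\mathbb T_h=h\mathbb Z/2\pi\mathbb Z$, where each lattice point has mass $h$. For $v$ on $\mathbb T_h$ put
$$
\hat v(k)=\frac h{\sqrt{2\pi}}\sum_{x\in\mathbb T_h}v(x)e^{-ikx}\quad(-N\le k<N),\qquad \|v\|_{H^s(\mathbb T_h)}^2=\sum_k\langle k\rangle^{2s}|\hat v(k)|^2 .
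$$
Let $\nabla_h$ be the multiplier with symbol $\frac{2i}h\sin\frac{hk}2$. Let $\Delta_h=\nabla_h^2$ be the discrete Laplacian, and let $\mathcal L_h$ be piecewise linear interpolation. The rescaled FPU chain is
$$
r_{tt}=h^{-4}\Delta_hr+\tfrac12h^{-2}\Delta_h(r^2),\qquad (r,r_t)|_{t=0}=(r_0,r_1).\tag{1}
$$
As in [KY], the data are real and have mean zero, since they are differences of periodic positions and momenta. The limiting equations are
$$
w^\pm_t\pm\tfrac1{24}w^\pm_{xxx}\pm\tfrac14\big((w^\pm)^2\big)_x=0 .\tag{2}
$$
Put $p_0=h^2\nabla_h^{-1}r_1$ and $r_0^\pm=\frac12(r_0\mp p_0)$, and define
$$
\varepsilon=\Big(\sum_\pm\sum_k\min(1,h^2|k|^5)^2\,|\widehat{r_0^\pm}(k)|^2\Big)^{1/2}.
$$

**Theorem 1.** *For every $R>0$ there are $h_0\in(0,1)$ and $C$, depending only on $R$, with the following property. Suppose $h\le h_0$ and $\|r_0\|_2^2+\|p_0\|_2^2\le R^2$. Then the solution of (1) is global. If $w^\pm$ solve (2) with $w^\pm(0)=\mathcal L_h\operatorname{Re}r_0^\pm$, then for all $t\in\mathbb R$,*
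$$
\mathcal E(t):=\big\|\mathcal L_hr(t)-w^+(t,\cdot-t/h^2)-w^-(t,\cdot+t/h^2)\big\|_{L^2(\mathbb T)}\le Ce^{C|t|}\varepsilon .
$$

**Corollary 2.** *(a) If $0<s\le5$, $h\le h_0$ and $\|r_0\|_{H^s}^2+\|p_0\|_{H^s}^2\le R^2$, then $\mathcal E(t)\le CRe^{C|t|}h^{2s/5}$ for all $t$.*

*(b) If a family of data is bounded in $L^2$ and $\sup_h\sum_{|k|>J}|\widehat{r_0^\pm}(k)|^2\to0$ as $J\to\infty$, then $\sup_{|t|\le T}\mathcal E(t)\to0$ as $h\to0$, for every $T$.*

Part (a) follows from $\min(1,h^2|k|^5)\le h^{2s/5}|k|^s$. For (b), splitting the sum at $|k|=J$ shows that $\varepsilon\to0$.

The main theorem of [KY] is part (a) with $s\le1$ and $|t|\le T(R)$. Two conventions need comment.

* The displayed KdV equation in [KY] has $\mp\frac14$ in front of the nonlinearity. This is a misprint: the integral equation used in their proof is the Duhamel form of (2).
* In [KY] the functions $r_0^\pm$ are treated as real, and then $\operatorname{Re}$ does nothing. In general it discards only the contribution of the mode $k=-N$ of $p_0$, which is imaginary on $\mathbb T_h$.

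### 1.2 Previous results and what is new

For regular data, the KdV approximation was justified by Schneider and Wayne [SW] on the line and by Bambusi and Ponno [BP] on the circle.

On the line, Hong, Kwak and Yang [HKY] reached $s>3/4$. Koch and Liu [KL], using $U^p$ and $V^p$ spaces, reached $s>-3/4$ locally in time. They also treated $L^2$ data globally, with the error measured in $H^{-1}$. Hong and Jang [HJ], using Bourgain spaces, obtained an $L^2$ error $Ce^{C|t|}h^{2s/5}$ for $0<s\le1$.

On the circle, the best result I know is that of Kwak and Yang [KY]. Koch and Liu record it as the best known regularity and note that their own method does not directly apply there. The proof in [KY] uses lattice Bourgain spaces, three bilinear estimates and an intermediate decoupled system. It then performs two normal form steps on each of two equations and compares the resulting quadratic, cubic and quartic multipliers.

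The main contribution here is a proof that needs none of this machinery. It has three ingredients:

1. a five-point algebraic identity (Lemma 3);
2. an $L^4$ bound for free waves (Lemma 4);
3. Taylor's formula (Proposition 6).

The first two give $L^2$ stability for the full chain and for KdV at once. The only conserved or a priori quantity needed for the chain is its energy, and no $H^s$ bound for it is ever proved. To my knowledge, the extensions to all times, to $1<s\le5$ and to $L^2$ data are also new on the circle. The $L^2$ case was left open in [KY].

Several ideas are borrowed.

* Normal forms for dispersive equations go back to Shatah [Sh]. For KdV, our substitution is the first step of Babin, Ilyin and Titi [BIT]. A single such step is combined with space-time estimates in [ET, O]. For Birkhoff normal forms of periodic FPU chains, see [HK].
* Lemma 4 combines arguments of Zygmund [Z] and Ingham [I]. A Bourgain-space version appears in [KY].
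* Interleaving two lattice fields into one is done for the Toda lattice in [KL].
* Estimating the residual of a corrected ansatz is the classical method, as in [SW]. Smoothing the data follows Bona and Smith [BS].

### 1.3 Classical facts used

We use the Gagliardo–Nirenberg inequalities on $\mathbb T$ [N]. For $m\ge1$,
$$
\|\partial^jv\|_{2m/j}\le C\|v\|_\infty^{1-j/m}\|v\|_{H^m}^{j/m}\qquad(0\le j\le m).\tag{3}
$$
Also, for mean-zero $v$, $0\le j<m$ and $p\in\{2,\infty\}$, we have $\|\partial^jv\|_p\le C\|v\|_2^{1-\gamma}\|\partial^mv\|_2^{\gamma}$, where $\gamma m=j+\frac12-\frac1p$.

We also use the theory of *smooth* KdV solutions [KMGZ, L, BS]. Smooth real periodic data give a unique global smooth solution $a$ of (2), whose mean and $L^2$ norm are conserved. For each $m\ge1$ there is a conserved quantity equal to $\|\partial^ma\|_2^2$ plus a linear combination of integrals
$$
\int\prod_{i=1}^d\partial^{j_i}a,\qquad d\ge3,\quad j_i<m,\quad \sum_i(j_i+2)=2m+4 .
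$$
Suppose $a$ has mean zero and $\|a\|_2\le R$. Put two factors in $L^2$ and the others in $L^\infty$. Each such integral is then at most $C\|a\|_2^{d-\theta}\|\partial^ma\|_2^\theta$, where $\theta=2-\frac{3(d-2)}{2m}<2$. Young's inequality gives
$$
\|a(t)\|_{H^m}\le C(m,R)\,\|a(0)\|_{H^m}\qquad(t\in\mathbb R).\tag{4}
$$

No low-regularity estimate for KdV is assumed. Proposition 5 below shows that the smooth flow extends continuously to mean-zero $L^2$ data. This extension is Bourgain's flow [B], the one used in [KY], because that flow is also continuous in $L^2$.

## 2. Stability

### 2.1 One equation for both problems

Let $\mathbb T_h'=\mathbb T_h+\frac h2$ and $\Lambda=\mathbb T_h\cup\mathbb T_h'$, again with mass $h$ at each point. Let $\chi$ be the indicator function of $\mathbb T_h$. For functions on $\Lambda$ or on $\mathbb T$, set
$$
Dv(x)=\frac{v(x+\frac h2)-v(x-\frac h2)}h,\qquad Mv(x)=\frac{v(x+\frac h2)+v(x-\frac h2)}2 .
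$$
We study the forced equation
$$
u_t=Lu+DQ(u)+f\tag{5}
$$
on a space $X$, in two cases. The quadratic map $B$ will define our substitution.

* **Lattice case.** Here $X=\Lambda$, and
$$
L=h^{-2}D,\qquad Q(u)=\tfrac12\chi u^2,\qquad B(U)=\chi\big(U^2+M(U^2)\big)+2(1-\chi)\,U\,MU .
$$
* **KdV case.** Here $X=\mathbb T$, the letter $D$ stands for $\partial_x$ (in this section only), and
$$
L=\mp\tfrac1{24}\partial_x^3,\qquad Q(u)=\mp\tfrac14u^2,\qquad B(U)=2U^2 .
$$

With $f=0$, the KdV case is (2). In the lattice case, write $u=r$ on $\mathbb T_h$ and $u=p$ on $\mathbb T_h'$. Then (5) with $f=0$ reads
$$
r_t=h^{-2}Dp,\qquad p_t=h^{-2}Dr+\tfrac12D(r^2),
$$
which gives (1) because $D^2=\Delta_h$.

On $\Lambda$, "mean zero" will mean mean zero on each of $\mathbb T_h$ and $\mathbb T_h'$. Let $P$ be the orthogonal projection onto mean-zero functions, so that $PD=DP=D$. A mean-zero $v$ has a unique mean-zero primitive $D^{-1}v$. Write $B(U,V)$ for the symmetric bilinear map with $B(U,U)=B(U)$. With an absolute constant $C$,
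$$
\|D^{-1}v\|_\infty\le\|v\|_1\le C\|v\|_2,\qquad \|B(U,V)\|_p\le C\|U\|_\infty\|V\|_p\quad(p=2,4).\tag{6}
$$
The first bound follows by summing or integrating $v$. The second holds because $B(U,V)$ is a sum of products of translates of $U$ and $V$, with bounded coefficients.

### 2.2 Removing the derivative

**Lemma 3.** *In both cases, $LB(U)-2B(U,LU)=DQ(DU)$.*

*Proof.* For KdV, the left side is
$$
\mp\tfrac1{12}\big((U^2)_{xxx}-2UU_{xxx}\big)=\mp\tfrac14(U_x^2)_x .
$$
On the lattice, fix $x$ and write $U_j=U(x+jh/2)$, so that $h^3(LU)_j=U_{j+1}-U_{j-1}$.

If $x\in\mathbb T_h$, then
$$
\begin{aligned}
h^3LB(U)&=U_1(U_0+U_2)-U_{-1}(U_0+U_{-2}),\\
2h^3B(U,LU)&=2U_0(U_1-U_{-1})+U_1(U_2-U_0)+U_{-1}(U_0-U_{-2}).
\end{aligned}
$$
These two expressions are equal, and $DQ(DU)$ vanishes at $x$.

If $x\in\mathbb T_h'$, then
$$
\begin{aligned}
h^3LB(U)&=U_1^2-U_{-1}^2+\tfrac12(U_2^2-U_{-2}^2),\\
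2h^3B(U,LU)&=U_1^2-U_{-1}^2+U_0(U_2-U_{-2}).
\end{aligned}
$$
The difference is $\frac12(U_2-U_0)^2-\frac12(U_0-U_{-2})^2=h^3DQ(DU)$. ∎

Let $u$ solve (5), with $u$ and $f$ of mean zero. Put
$$
U=D^{-1}u,\qquad z=u+B(U),\qquad G=PQ(u)+D^{-1}f .
$$
Applying $D^{-1}$ to (5) gives $U_t=LU+G$. Hence
$$
z_t=Lu+DQ(u)+f+2B(U,LU)+2B(U,G),
$$
and Lemma 3 yields
$$
(\partial_t-L)U=G,\qquad(\partial_t-L)z=2B(U,G)+f.\tag{7}
$$
No derivative remains on either right-hand side.

### 2.3 Free waves

In both cases $L$ is real and skew-adjoint, so $e^{tL}$ is unitary.

**Lemma 4.** *$\|e^{tL}v\|_{L^4([-1,1]\times X)}\le C\|v\|_2$, with an absolute constant $C$.*

*Proof.* We have $Le^{ikx}=i\omega(k)e^{ikx}$. For KdV, $\omega(k)=\pm k^3/24$. On $\Lambda$, $\omega(k)=2h^{-3}\sin(hk/2)$ with $k\in\mathbb Z/4N\mathbb Z$.

Complex conjugation commutes with $e^{tL}$ and sends $k$ to $-k$. On $\Lambda$, multiplication by $e^{2iNx}$ reverses time and sends $k$ to $k+2N$. After splitting $v$ into at most four pieces, we may therefore assume $v=\sum_{k\ge0}c_ke^{ikx}$, with $k\le N$ in the lattice case.

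Square $e^{tL}v$ and group the pairs $(k,l)$ by $m=k+l$ and $j=|k-l|$. Each group has at most two members, so
$$
(e^{tL}v)^2=\sum_me^{imx}\sum_jb_{mj}e^{it\lambda_{mj}},\qquad\sum_{m,j}|b_{mj}|^2\le2\Big(\sum_k|c_k|^2\Big)^2 .
$$
The frequency $\lambda_{mj}=\omega(k)+\omega(l)$ equals
$$
\pm\frac{m(m^2+3j^2)}{96}\quad\text{(KdV)},\qquad \frac4{h^3}\sin\frac{hm}4\cos\frac{hj}4\quad\text{(lattice)}.
$$
On the lattice, $m\le2N$ and $j,j'\le N$. Since $\sin y\ge2y/\pi$ on $[0,\pi/2]$,
$$
|\lambda_{mj}-\lambda_{mj'}|=\frac8{h^3}\sin\frac{hm}4\,\sin\frac{h(j+j')}8\,\sin\frac{h|j-j'|}8\ge\frac{m|j^2-j'^2|}{4\pi^3}.
$$
The same lower bound holds for KdV. For $m=0$ only $j=0$ occurs. Thus in all cases $|\lambda_{mj}-\lambda_{mj'}|\ge c|j-j'|$ with $c=1/(4\pi^3)$.

Majorize the indicator of $[-1,1]$ by $e^{1-t^2}$ and expand the square:
$$
\int_{-1}^1\Big|\sum_jb_{mj}e^{it\lambda_{mj}}\Big|^2dt\le e\sqrt\pi\sum_{j,j'}|b_{mj}||b_{mj'}|e^{-c^2(j-j')^2/4}\le C\sum_j|b_{mj}|^2 .
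$$
The functions $e^{imx}$ that occur are orthogonal on $X$. Summing over $m$ proves the lemma. ∎

For $0<\tau\le1$, put
$$
\|v\|_S=\sup_{0\le t\le\tau}\|v(t)\|_2+\|v\|_{L^4([0,\tau]\times X)},\qquad \|v\|_{L^1L^2}=\int_0^\tau\|v(t)\|_2\,dt .
$$
Lemma 4, Duhamel's formula and Minkowski's inequality give
$$
\|v\|_S\le C\big(\|v(0)\|_2+\|(\partial_t-L)v\|_{L^1L^2}\big).\tag{8}
$$

### 2.4 The stability estimate

**Proposition 5.** *In either case, let $u_1,u_2$ be smooth mean-zero solutions of (5) with mean-zero forcings $f_1,f_2$. Suppose $\|u_i(t)\|_2\le\rho$ and $\|f_i(t)\|_2\le\rho$ for all $t\in\mathbb R$. Then, with $C$ depending only on $\rho$,*
$$
\|u_1(t)-u_2(t)\|_2\le Ce^{C|t|}\eta,\qquad \eta:=\|u_1(0)-u_2(0)\|_2+\sup_{t'}\|f_1(t')-f_2(t')\|_2 .
$$

*Proof.* Implicit constants depend only on $\rho$. Write $\delta u=u_1-u_2$, and similarly for the other quantities. Put $A=1+\|u_1\|_S+\|u_2\|_S$.

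By (6), $\|U_i\|_\infty\lesssim1$ and $\|\delta U\|_\infty\lesssim\|\delta u\|_2$ at each time. Also
$$
\delta z=\delta u+B(U_1+U_2,\delta U).
$$
It follows that
$$
\|\delta U(0)\|_2+\|\delta z(0)\|_2\lesssim\eta,\qquad \|\delta u\|_S\lesssim\|\delta z\|_S+\|\delta U\|_S .
$$
Hölder's inequality gives $\|vv'\|_{L^1L^2}\le\tau^{1/2}\|v\|_S\|v'\|_S$, so
$$
\|G_2\|_{L^1L^2}\lesssim\tau^{1/2}A^2,\qquad\|\delta G\|_{L^1L^2}\lesssim\eta+\tau^{1/2}A\|\delta u\|_S .
$$
Subtracting the two copies of (7), we get
$$
(\partial_t-L)\delta U=\delta G,\qquad(\partial_t-L)\delta z=2B(U_1,\delta G)+2B(\delta U,G_2)+\delta f .
$$
Apply (8) and (6) to both equations. For some $C_1=C_1(\rho)\ge1$, this gives
$$
\|\delta u\|_S\le C_1\big(\eta+\tau^{1/2}A^2\|\delta u\|_S\big).\tag{9}
$$

First use (9) to compare $u_i$ with the zero solution. The quantity $y(\tau)=\|u_i\|_S$ is continuous in $\tau$, has $y(0+)\le\rho$, and satisfies
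$$
y\le C_1\big(2\rho+\tau^{1/2}(1+y)^3\big).
$$
Hence $y$ cannot reach $3C_1\rho$ while $\tau\le\tau_0(\rho)$. So $A\le1+6C_1\rho$ for such $\tau$.

Now fix $\tau=\tau(\rho)\le\tau_0$ so small that $C_1\tau^{1/2}A^2\le\frac12$. Then (9) gives $\|\delta u\|_S\le2C_1\eta$. Iterating over intervals of length $\tau$ proves the claim for $t\ge0$. Negative times are treated in the same way. ∎

## 3. An approximate lattice solution

From now on $D$ is the difference quotient, and implicit constants depend only on $R$. We take $h_0=\min(\frac12,(2R)^{-2/3})$. Note that $\varepsilon\le R$.

### 3.1 The exact solution

Identify $r_0$, $p_0$ and $r_0^\pm$ with their trigonometric interpolants, with frequencies $-N\le k<N$. Such a polynomial has the same $L^2$ norm on $\mathbb T$, on $\mathbb T_h$ and on $\mathbb T_h'$.

Let $u$ solve the lattice equation (5) with $f=0$, and with $u(0)=r_0$ on $\mathbb T_h$ and $u(0)=p_0$ on $\mathbb T_h'$. Then $u$ has mean zero and $\|u(0)\|_2\le R$. Since $D$ has the same symbol as $\nabla_h$, we have $Dp_0=h^2r_1$ on $\mathbb T_h$. Therefore $p_0$ is real on $\mathbb T_h'$, and $r=u|_{\mathbb T_h}$ is the solution of (1).

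The energy $H=\|u\|_2^2+\frac{h^2}3\int_\Lambda\chi u^3$ is conserved. Indeed, with $v=u+h^2Q(u)$,
$$
\dot H=2h^{-2}\langle v,Dv\rangle=0 .
$$
Since $\|u\|_\infty\le h^{-1/2}\|u\|_2$, we have $\big|H-\|u\|_2^2\big|\le\frac13h^{3/2}\|u\|_2^3$. Initially this gives $H\le\frac76R^2$, whereas $\|u(t)\|_2=2R$ would force $H\ge\frac83R^2$. So $u$ is global and
$$
\|u(t)\|_2\le2R\qquad(t\in\mathbb R).\tag{10}
$$

### 3.2 Smooth KdV waves

Let $a_0^\pm$ be the part of $r_0^\pm$ with frequencies $|k|\le h^{-2/5}$. Since $h^{-2/5}\le h^{-1}<N$, it is real. It has mean zero, and $\|a_0^\pm\|_2\le R$. Let $a^\pm$ be the smooth solutions of (2) with these data. By (4) and the definition of $\varepsilon$,
$$
\|r_0^\pm-a_0^\pm\|_2\le\varepsilon,\qquad h\|a^\pm(t)\|_{H^1}\lesssim1,\qquad\|a^\pm(t)\|_{H^m}\lesssim h^{3-m}\varepsilon\quad(m=5,6,7).\tag{11}
$$
Set $\alpha(t,x)=a^+(t,x-t/h^2)+a^-(t,x+t/h^2)$.

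**Proposition 6.** *There is a smooth mean-zero solution $\tilde u$ of the lattice equation (5), with a mean-zero forcing $f$, such that for all $t$ we have $\|\tilde u(t)\|_{L^2(\Lambda)}\lesssim1$ and*
$$
\|\tilde u(0)-u(0)\|_{L^2(\Lambda)}+\|f(t)\|_{L^2(\Lambda)}+\|\tilde u(t)-\alpha(t)\|_{L^2(\mathbb T_h)}\lesssim\varepsilon .
$$

*Proof.* **Step 1: the ansatz.** Introduce an independent fast time $\sigma$, and define
$$
\Phi^\pm(\sigma,t,x)=(\partial_x^{-1}a^\pm)(t,x\mp\sigma),\qquad\Phi=\Phi^++\Phi^-,
$$
$$
\Psi=-\tfrac14(\Phi^+\Phi^-)_x,\qquad q=\Phi+h^2\Psi .
$$
Then
$$
\Phi^\pm_\sigma=\mp\Phi^\pm_x,\qquad\Phi^\pm_t=\mp\tfrac1{24}\Phi^\pm_{xxx}\mp\tfrac14P\big((\Phi_x^\pm)^2\big).\tag{12}
$$
Consequently $\Phi_{\sigma\sigma}=\Phi_{xx}$, and
$$
2\Phi_{\sigma t}=\tfrac1{12}\Phi_{xxxx}+\tfrac12\big((\Phi_x^+)^2+(\Phi_x^-)^2\big)_x,\qquad\Psi_{\sigma\sigma}-\Psi_{xx}=(\Phi^+_x\Phi^-_x)_x .\tag{13}
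$$

**Step 2: counting derivatives.** Write $\mathcal O_n$ for any finite sum of averages of products
$$
\int\prod_{i=1}^d\partial_x^{j_i}\Phi^{\pm}(\sigma,t,x+y_i)\,d\nu(y),\qquad d\ge1,\quad j_1+\dots+j_d\le n .
$$
The signs are chosen independently, and $\nu$ is a signed measure independent of $(\sigma,t,x)$. The number of terms, the degree $d$ and the total variation of $\nu$ must be bounded by absolute constants.

Indices add under multiplication. The operators $\partial_x$, $\partial_\sigma$ and $D$ raise the index by 1, since $D$ is an average of translates of $\partial_x$. By (12), $\partial_t$ raises it by 3; here the mean subtracted by $P$ is itself an average of translates. For $v=\mathcal O_n$, Taylor's formula with integral remainder gives
$$
Dv=v_x+h^2\mathcal O_{n+3},\qquad D^2v=v_{xx}+h^2\mathcal O_{n+4}=v_{xx}+\tfrac{h^2}{12}v_{xxxx}+h^4\mathcal O_{n+6}.
$$

By (6), $\|\Phi^\pm\|_\infty\lesssim1$. Apply Hölder's inequality and (3) with $m=\sum j_i$; the case $m=0$ is immediate. Together with (11), this gives
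$$
\|\mathcal O_n\|_{L^2(\mathbb T)}\lesssim\max_\pm\|\Phi^\pm\|_{H^n}\lesssim h^{4-n}\varepsilon\qquad(n=6,7,8).
$$
To restrict to the lattice, we use
$$
\|v\|_{L^2(\Lambda)}\lesssim\|v\|_{L^2(\mathbb T)}+h\|v_x\|_{L^2(\mathbb T)},\tag{14}
$$
which follows from $|v(x)|\le\int_x^{x+h}(h^{-1}|v|+|v_x|)$ and Cauchy–Schwarz. Hence, uniformly in $\sigma$ and $t$,
$$
\|h^2\mathcal O_6\|_{L^2(\Lambda)}+\|h^3\mathcal O_7\|_{L^2(\Lambda)}\lesssim\varepsilon .\tag{15}
$$

**Step 3: the residual.** Let $\Theta=\partial_\sigma+h^2\partial_t$. Since $\Phi=\mathcal O_0$ and $\Psi=\mathcal O_1$, Step 2 gives
$$
Dq=\Phi^+_x+\Phi^-_x+h^2\mathcal O_3,\qquad\Theta q=\Phi^-_x-\Phi^+_x+h^2\mathcal O_4,\tag{16}
$$
and
$$
\begin{aligned}
h^{-2}\Theta^2q&=h^{-2}\Phi_{\sigma\sigma}+2\Phi_{\sigma t}+\Psi_{\sigma\sigma}+h^2\mathcal O_6+h^4\mathcal O_7,\\
h^{-2}D^2q&=h^{-2}\Phi_{xx}+\tfrac1{12}\Phi_{xxxx}+\Psi_{xx}+h^2\mathcal O_6,\\
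\tfrac12D\big((Dq)^2\big)&=\tfrac12(\Phi_x^2)_x+h^2\mathcal O_5+h^4\mathcal O_7 .
\end{aligned}
$$
Subtract the last two lines from the first. By Step 1 all the explicit terms cancel, leaving
$$
F:=h^{-2}\Theta^2q-h^{-2}D^2q-\tfrac12D\big((Dq)^2\big)=h^2\mathcal O_6+h^4\mathcal O_7 .\tag{17}
$$

**Step 4: restriction to $\Lambda$.** Set $\sigma=t/h^2$, so that $\Theta$ becomes $h^2\frac d{dt}$ and $\Phi_x$ becomes $\alpha$. On $\Lambda$, define
$$
\tilde u=P\big(\chi\,Dq+(1-\chi)\,\Theta q\big),\qquad f=P\big((1-\chi)F\big).
$$
Without the projections $P$, this pair solves (5) by the definition of $F$. Since $Dq$ already has mean zero on $\mathbb T_h$, the projection does not change the values on $\mathbb T_h$, and so does not change $Q$. As $PD=DP=D$, the projected pair also solves (5).

By (15)–(17), both $\|f\|_{L^2(\Lambda)}$ and $\|\tilde u-\alpha\|_{L^2(\mathbb T_h)}$ are $\lesssim\varepsilon$. The bound $\|\tilde u\|_{L^2(\Lambda)}\lesssim1$ follows from (11) and (14)–(16).

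Finally, $u(0)=Pu(0)$ equals $r_0^++r_0^-$ on $\mathbb T_h$ and $r_0^--r_0^+$ on $\mathbb T_h'$. At $t=0$, the main terms in (16) are $a_0^++a_0^-$ and $a_0^--a_0^+$. So (11) and (15) give $\|\tilde u(0)-u(0)\|_{L^2(\Lambda)}\lesssim\varepsilon$. ∎

## 4. Proof of Theorem 1

Linear interpolation preserves the mean and satisfies
$$
\|\mathcal L_hv\|_{L^2(\mathbb T)}\le\|v\|_{L^2(\mathbb T_h)},\qquad\|\mathcal L_hv-v\|_{L^2(\mathbb T)}\le h^2\|v_{xx}\|_{L^2(\mathbb T)} .\tag{18}
$$
The first bound follows from convexity. The second, for smooth $v$, is Poincaré's inequality applied twice on each cell.

Global existence was shown in §3.1. By (10) and Proposition 6, the lattice case of Proposition 5 applies to $u$ and $\tilde u$ with $\rho\lesssim1$. It gives
$$
\|r(t)-\alpha(t)\|_{L^2(\mathbb T_h)}\lesssim e^{C|t|}\varepsilon .
$$
By (11), $h^2\|\alpha_{xx}\|_2\lesssim\varepsilon$. So (18) yields
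$$
\|\mathcal L_hr(t)-\alpha(t)\|_{L^2(\mathbb T)}\lesssim e^{C|t|}\varepsilon .\tag{19}
$$

The data $w^\pm(0)$ are real, have mean zero, and have $L^2$ norm at most $R$. By (18) and (11),
$$
\|w^\pm(0)-a_0^\pm\|_2\le\|\mathcal L_h\operatorname{Re}(r_0^\pm-a_0^\pm)\|_2+\|\mathcal L_ha_0^\pm-a_0^\pm\|_2\lesssim\varepsilon .
$$
The KdV case of Proposition 5, with zero forcing, extends to $L^2$ data by density. It gives
$$
\|w^\pm(t)-a^\pm(t)\|_{L^2(\mathbb T)}\lesssim e^{C|t|}\varepsilon .\tag{20}
$$
Translations preserve the $L^2(\mathbb T)$ norm, so (19), (20) and the triangle inequality prove the theorem. ∎
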